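\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\iss}{\mathsf{iss}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Tr}{\mathsf{Tr}\,}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\vtx}[1]{*+[o][F-]{\scriptstyle{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Complete intersection quiver quotient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quivers and dimension vectors for which the variety of semisimple representation classes is a complete intersection. Five reduction steps bring these quiver settings to a short explicit list. They are also characterized by two forbidden descendants. We find the hypersurfaces among them.
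\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $Q$ be a finite quiver and $\alpha$ a dimension vector. The affine quotient $\iss_\alpha Q$ parametrizes the semisimple complex representations of dimension $\alpha$. Its singularities are the local models for all moduli spaces of quiver representations \cite{LBP,ALB}.

Bocklandt \cite{B1} decided when $\iss_\alpha Q$ is smooth: this happens precisely when three reduction steps lead to one of three settings with a single vertex. (A gap in the case $\alpha=(1,\dots,1)$ was repaired in \cite[\S4]{J}.) The next question is when $\iss_\alpha Q$ is a complete intersection. It was answered for one vertex by Le Bruyn and Teranishi \cite{LBT}, for symmetric quivers without loops by Bocklandt \cite{B2}, and for $\alpha=(1,\dots,1)$ by Jo\'o \cite{J}. Jo\'o left the general case open, and expressed the hope that his description by forbidden descendants has an analogue there.

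We answer the question for every quiver and every dimension vector. Call a vertex \emph{thin} if it has dimension $1$ and \emph{thick} if it has larger dimension. A \emph{digon} is a pair of opposite arrows between two distinct vertices. A path is \emph{quasi-primitive} if it visits no thin vertex twice. For a vertex $v$ let $i(v)$ be the sum, over the non-loop arrows ending in $v$, of the dimensions of their sources, and define $o(v)$ dually. We use the following steps, of which the first three are Bocklandt's.

\begin{enumerate}
\item[$\cR_I$] Suppose $v$ has no loops, is not the only vertex, and $\min(i(v),o(v))\le\alpha_v$. Delete $v$, and add an arrow $z\to z'$ for every pair of arrows $z\to v\to z'$.
\item[$\cR_{II}$] Delete a loop at a thin vertex.
\item[$\cR_{III}$] Suppose $v$ is thick, has exactly one loop, and $i(v)=1$ (resp.\ $o(v)=1$). Delete the loop and replace the incoming (resp.\ outgoing) arrow by $\alpha_v$ parallel copies.
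\item[$\cR_{IV}$] Suppose there is exactly one quasi-primitive path $p$ from a thin vertex $w$ to a thin vertex $u\neq w$. Add a thin vertex $*$. For every arrow $z\to z'$ that is not in $p$, add an arrow $*\to z'$ if $z$ lies on $p$, an arrow $z\to *$ if $z'$ lies on $p$, and also a loop at $*$ if both do. Lower the dimension of every vertex on $p$ by one, and delete the vertices of dimension $0$.
\item[$\cR_V$] Delete a digon between thin vertices $x$ and $y$ if, after the deletion, there is exactly one quasi-primitive path from $x$ to $y$ and exactly one from $y$ to $x$.
\end{enumerate}
We may also \emph{split} a setting into its strongly connected components, or into the pieces that meet in a thin cut vertex.

\begin{thm}\label{main}
Split and reduce $(Q,\alpha)$ by $\cR_I,\dots,\cR_V$, in any order, for as long as possible. Then $\iss_\alpha Q$ is a complete intersection if and only if each remaining piece is one of the following.
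\begin{enumerate}
\item A single vertex with at most one loop, or a vertex of dimension $2$ with two loops.
\item One of the seven settings below, where $n\ge2$ and a label on a double arrow is a number of parallel arrows.
\item A setting obtained from (2) by turning some loops into \emph{legs}: a loop at a vertex of dimension $m$ is replaced by a digon joining that vertex to a new vertex of dimension $m-1$.
\end{enumerate}
\[
\sC_1:\ \xymatrix{\vtx{1}\ar@2@/^/[r]^{n+1}&\vtx{n}\ar@2@/^/[l]^{n+1}}
\qquad
\sC_2:\ \xymatrix{\vtx{1}\ar@2@/^/[r]^{2}&\vtx{n}\ar@2@/^/[l]^{2}\ar@(ur,dr)}
\qquad\qquad
\sC_3:\ \vcenter{\xymatrix@=.5cm{&\vtx{1}\ar@/^/[dl]\ar@/^/[dr]&\\
\vtx{n}\ar@/^/[ur]\ar@/^/[rr]&&\vtx{n}\ar@/^/[ul]\ar@/^/[ll]}}
\]
\vspace{.3cm}
\[
\sC_4:\qquad \xymatrix{\vtx{2}\ar@(ul,dl)\ar@(ur,dr)\ar@(lu,ru)}
\qquad\qquad
\sC_5:\qquad \xymatrix{\vtx{3}\ar@(ul,dl)\ar@(ur,dr)}
\qquad\qquad
\sC_6:\qquad \xymatrix{\vtx{2}\ar@(ul,dl)\ar@/^/[r]&\vtx{2}\ar@/^/[l]\ar@(ur,dr)}
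\]
\[
\sC_7:\ \vcenter{\xymatrix@=.45cm{&\vtx{2}\ar[dr]\ar@/^/[dd]&\\
\vtx{1}\ar[ur]&&\vtx{1}\ar[dl]\\
&\vtx{2}\ar[ul]\ar@/^/[uu]&}}
\]
\end{thm}

Thus $\sC_3$ is a triangle of digons with dimensions $1,n,n$; the settings $\sC_4$ and $\sC_5$ are three $2\times2$ and two $3\times3$ matrices; and $\sC_7$ is an oriented square with dimensions $1,2,1,2$ and a digon between its thick vertices. The settings in (1) are Bocklandt's smooth ones. Those in (2) and (3) will be called \emph{the list}.

Our second theorem confirms Jo\'o's hope, with no new obstruction. A \emph{descendant} of a setting is anything obtained from it by repeatedly taking subquivers, taking local quivers and applying $\cR_I$.

\begin{thm}\label{forbidden}
The variety $\iss_\alpha Q$ is a complete intersection if and only if neither of
\[
\sG_1:\ \xymatrix{\vtx{1}\ar@2@/^/[r]^{3}&\vtx{1}\ar@2@/^/[l]^{2}}
\qquad\qquad
\sG_2:\ \vcenter{\xymatrix@=.5cm{&\vtx{1}\ar@2[dr]^2&\\ \vtx{1}\ar@2[ur]^2&&\vtx{1}\ar@2[ll]^2}}
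\]
is a descendant of $(Q,\alpha)$.
\end{thm}

The hypersurfaces are determined in Corollary \ref{hyper}. Combined with \cite{ALB}, the theorems decide at which points a moduli space of semistable quiver representations is a local complete intersection.

The use of subquivers and local quivers as obstructions, in particular the local quiver of $(\alpha-\epsilon_v)+\epsilon_v$, comes from \cite{B1,B2}. Descendants come from \cite{J}, and $\cR_V$ is a variant of the extra step introduced there. For a path of length one, $\cR_{IV}$ is the contraction of an arrow familiar from toric quiver varieties \cite{DJ}. The case in which all vertices are thin is Jo\'o's theorem; we include a short proof of it in \S\ref{thinsec} to keep the paper self-contained. The main work concerns thick vertices. We show that they form small symmetric clusters, and that once $\cR_{IV}$ is exhausted such a cluster together with its neighbours is a whole piece.

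\section{Quiver representations}

Let $Q=(V,A,s,t)$, where $s$ and $t$ give the source and the target of an arrow. Vertices of dimension $0$ are always deleted, and we often write $Q$ for the setting $(Q,\alpha)$. The group $\GL_\alpha=\prod_v\GL_{\alpha_v}$ acts by base change on the space $\Rep_\alpha Q$ of representations, and
\[
R(Q)=\C[\iss_\alpha Q]=\C[\Rep_\alpha Q]^{\GL_\alpha}.
\]
This is a graded domain. It is a complete intersection if and only if its local ring at the origin is one, and then all its local rings are. The latter property depends only on the completion; see \cite[\S2.3]{BH}. The \emph{codimension} of $Q$ is the minimal number of generators of $R(Q)$ minus its dimension.

We write $\epsilon_v$ and $\unit_Z$ for the characteristic vectors of a vertex $v$ and of a set $Z\subseteq V$, and $S_v$ for the zero representation of dimension $\epsilon_v$. Put
\[
e(\beta,\gamma)=\sum_{a\in A}\beta_{s(a)}\gamma_{t(a)}-\sum_{v\in V}\beta_v\gamma_v,
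\]
the negative of the Euler form, and
\[
\In_\beta(v)=\sum_{t(a)=v}\beta_{s(a)},\qquad \Out_\beta(v)=\sum_{s(a)=v}\beta_{t(a)}.
\]
Loops are included in these sums. Paths and cycles are oriented. They are \emph{primitive} if they pass through no vertex twice, and quasi-primitive if they pass through no thin vertex twice. A dimension vector is \emph{simple} if it belongs to a simple representation.

\begin{thm}[Le Bruyn--Procesi \cite{LBP}]\label{lbp}
\leavevmode
\begin{enumerate}
\item The traces along quasi-primitive cycles generate $R(Q)$.
\item Let $\beta$ have strongly connected support. Then $\beta$ is simple if all $\beta_v\le1$. It is also simple if the support is not an oriented cycle and $\In_\beta(v),\Out_\beta(v)\ge\beta_v$ for all $v$.
\item If $\beta$ is simple, the classes of simple representations form a dense open subset of $\iss_\beta Q$, of dimension $1+e(\beta,\beta)$. There are infinitely many if the support contains a cycle.
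\end{enumerate}
\end{thm}

A setting is \emph{prime} if it is strongly connected and cannot be disconnected by removing a thin vertex. When a setting is split, $R(Q)$ is the tensor product of the rings of the pieces \cite{B1,B2}. So $Q$ is a complete intersection if and only if all pieces are, and the codimensions add up.

\begin{lemma}[\cite{B2}]\label{sub}
A subquiver of a complete intersection setting is a complete intersection.
\end{lemma}
\begin{proof}
Give $R(Q)$ a second grading by the degree in the deleted arrows, and take a bihomogeneous minimal presentation. Its generators and relations of degree $0$ present the ring of the subquiver. These relations are part of a regular sequence.
\end{proof}

\section{Reduction steps}

By \cite[\S3]{B1}, the step $\cR_I$ does not change $R(Q)$, while $\cR_{II}$ and $\cR_{III}$ split off a polynomial ring. We treat the other two steps.

Denote the result of $\cR_{IV}$ by $Q/p$. Attach the vector $\unit_p$ to its vertex $*$, and $\epsilon_z$ to every other vertex $z$. Then the number of arrows from the vertex with vector $\beta_i$ to the vertex with vector $\beta_j$ is $\delta_{ij}+e(\beta_i,\beta_j)$.

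\begin{lemma}[Reduction $\cR_{IV}$: contracting a path]\label{RIV}
$R(Q/p)\cong R(Q)$.
\end{lemma}
\begin{proof}
By uniqueness $p$ is primitive, say $w=z_0\to\dots\to z_k=u$. The product of its matrices is a scalar function $\pi$ on $\Rep_\alpha Q$. Let $U=\{\pi\ne0\}$.

An invariant function on $U$ has the form $f/\pi^m$, where the polynomial $f$ transforms like $\pi^m$. Add an arrow $b:u\to w$. Then $fb^m$ is an invariant of the enlarged setting, whose only quasi-primitive cycle through $b$ is $bp$. Hence $fb^m\in R(Q)[b\pi]$, and $f/\pi^m\in R(Q)$. This shows that $\C[U]^{\GL_\alpha}=R(Q)$.

A point of $U$ gives decompositions $\C^{\alpha_{z_j}}=L_j\oplus K_j$. Here the line $L_j$ is the image of the first $j$ arrows of $p$, and $K_j$ is the kernel of the remaining ones. The arrows of $p$ induce isomorphisms $L_j\to L_{j+1}$ and map $K_j$ into $K_{j+1}$. The group $\GL_\alpha$ is transitive on such systems of decompositions and isomorphisms, and the stabilizer $H$ of one system is the base change group of $Q/p$. So $U=\GL_\alpha\times^HY$, where $Y$ consists of the representations inducing that system. Writing all arrows in block form identifies $Y$ with the representation space of $Q/p$. Therefore $\C[U]^{\GL_\alpha}=\C[Y]^H=R(Q/p)$.
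\end{proof}

\begin{lemma}[Reduction $\cR_V$: removing a digon]\label{RV}
If $Q'$ arises from $Q$ by $\cR_V$, then $Q$ is a complete intersection if and only if $Q'$ is.
\end{lemma}
\begin{proof}
Let $a:x\to y$ and $b:y\to x$ be the deleted arrows, and let $p$ and $q$ be the unique quasi-primitive paths of $Q'$ from $x$ to $y$ and from $y$ to $x$. The quasi-primitive cycles using $a$ or $b$ are $ab$, $aq$ and $bp$. This gives a surjection
\[
R(Q')[T,X,Y]/(XY-fT)\longrightarrow R(Q),
\]
where $f\in R(Q')$ is the nonzero trace of $pq$. The left side is free over $R(Q')$, and over the fraction field of $R(Q')$ it becomes a domain of dimension $2$. The traces of $aq$ and $bp$ are algebraically independent over that field, so the map is an isomorphism. Thus $Q$ is a complete intersection if $Q'$ is. The converse is Lemma \ref{sub}.
\end{proof}

\section{Local quiver settings}

\begin{thm}[Le Bruyn--Procesi \cite{LBP}]\label{local}
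Let $M=\bigoplus M_i^{\oplus m_i}$ have dimension $\alpha$, with pairwise non-isomorphic simple $M_i$ of dimension $\beta_i$. Its \emph{local quiver setting} has a vertex of dimension $m_i$ for each $M_i$, and $\delta_{ij}+e(\beta_i,\beta_j)$ arrows from $i$ to $j$. The quotient of this setting at the origin is \'etale locally isomorphic to $\iss_\alpha Q$ at $M$.
\end{thm}

To \emph{localize at} simple vectors $\beta_1,\dots,\beta_k$ means to take pairwise non-isomorphic simple representations of these dimensions, different from all $S_v$, to fill up to $\alpha$ with copies of the $S_v$, and to pass to the local quiver. The vertex belonging to $S_v$ is again called $v$. The arrows among these vertices are those of $Q$. If $Z$ is a strongly connected set of thin vertices, localizing at $\unit_Z$ \emph{contracts} $Z$ to one vertex.

\begin{defn}
A setting is \emph{bad} if $\sG_1$ or $\sG_2$ is one of its descendants, and \emph{good} otherwise. Its \emph{size} is the pair $(\sum_v\alpha_v^2,\#A)$, ordered lexicographically.
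\end{defn}

The quotients of $\sG_1$ and $\sG_2$ are the cones over the Segre varieties $\mathbb P^1\times\mathbb P^2$ and $(\mathbb P^1)^3$. They have codimensions $2$ and $4$, and lie on $3$ and $9$ independent quadrics. So they are not complete intersections. By Lemma \ref{sub} and Theorem \ref{local},
\begin{equation}\label{cigood}
\text{every complete intersection setting is good.}
\end{equation}

We record four elementary facts.
\begin{itemize}
\item Reversing all arrows preserves goodness. We refer to this as duality.
\item A descendant different from $Q$ has smaller size. For a local quiver, note that $\sum m_i^2$ is the dimension of the stabilizer of $M$, and that a fixed point has local quiver $Q$.
\item A bad setting has a bad strongly connected component. Indeed, each component of the result of one operation is a descendant of a component of the original.
\item If the only arrow entering $v$ comes from a thin vertex $x$, then $\cR_I$ removes $v$ and moves its outgoing arrows to $x$. So, after deleting the other arrows into its non-root vertices, a tree directed away from a thin root can be contracted to that root, whatever the dimensions of its vertices. The dual holds too.
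\end{itemize}
When constructing descendants we delete unwanted loops and arrows without comment.

A \emph{fork} from $x$ to $y$ is a primitive path $x=z_0\to\dots\to z_m=y$ together with a primitive path from some $z_i$ to some $z_j$, $i<j$, that shares no arrow and no further vertex with it.

\begin{lemma}\label{fork}
Let $x\ne y$ be thin, and let $P$ be the union of two distinct quasi-primitive paths from $x$ to $y$. If the rest of the setting meets $P$ only in $x$ and $y$, then replacing $P$ by two arrows $x\to y$ gives a descendant. If all vertices of $P$ are thin, $P$ contains a fork from $x$ to $y$.
\end{lemma}
\begin{proof}
Choose a primitive path $z_0\to\dots\to z_m$ from $x$ to $y$ in $P$, and let $p'$ be one of the two given paths that differs from it. Cut $p'$ at its visits to the $z_i$. The pieces that are not arrows of the chosen path are called excursions; there is at least one. An excursion from $z_i$ to $z_j$ with $i<j$ can be shortened to give a fork.

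Suppose there is no such excursion. Then $p'$ advances along the $z_i$ only one step at a time. Take an excursion from $z_i$ to $z_j$ with $j\le i$. The path $p'$ visits each of $z_j,\dots,z_i$ both before and after it, so these vertices are thick. Together with the shortened excursion they form a primitive cycle $C$. Localize at $\unit_C$. The chosen path survives, and the new vertex receives an arrow from $z_{j-1}$ and sends one to $z_{i+1}$. We again have a fork.

In a fork, remove by $\cR_I$ the vertices before $z_j$ on both branches, starting from $x$. Then remove $z_{m-1},\dots,z_j$, starting from $y$. Two arrows $x\to y$ remain.
\end{proof}

An arrow $a:w\to u$ between distinct thin vertices is a \emph{bridge} if it is the only primitive path from $w$ to $u$. Equivalently, there is a partition $V=S\sqcup T$ for which $a$ is the only arrow from $S$ to $T$. Then $\cR_{IV}$ applies to $a$, and $Q/a$ arises by deleting $a$ and identifying $w$ and $u$.

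\begin{lemma}\label{bridge}
If $Q$ is good and $a$ is a bridge, then $Q/a$ is good.
\end{lemma}
\begin{proof}
Take a counterexample $Q$ of minimal size. Some strongly connected component of $Q/a$ is bad. It contains $*$ because $Q$ is good, and by minimality it is all of $Q/a$.

If $a$ were the only arrow leaving $w$, then $\cR_I$ would turn $Q$ into $Q/a$. So another arrow leaves $w$. It ends in $S$, and a path from there can first reach $*$ only at $w$. Hence $w$ lies on a cycle inside $S$. Dually, $u$ lies on a cycle inside $T$. In $Q/a$ these cycles meet only in $*$. It follows that $Q/a$ is neither $\sG_1$ nor $\sG_2$, and that $\cR_I$ does not apply at $*$.

Thus a single operation turns $Q/a$ into a smaller bad setting $D'$. For a contradiction, it suffices to show that $D'$ is a descendant of $Q$, or equals $D/b$ for a proper descendant $D$ of $Q$ with a bridge $b$. This is clear for subquivers. It is also clear for $\cR_I$ at a vertex other than $*$, since the same step in $Q$ creates no arrow from $S$ to $T$.

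Let $D'$ be the local quiver of a semisimple representation. Exactly one simple summand $M'$ is nonzero at $*$, and every other summand is supported in $S$ or in $T$. Lift $M'$ to a representation $M$ of $Q$ by setting $a=1$. Lifting dimension vectors in this way preserves the form $e$. So if $M$ is simple, $D'$ is a local quiver of $Q$.

Otherwise let $M_1$ be a proper nonzero subrepresentation of $M$. As $M'$ is simple, $M_1$ is zero at $w$ and nonzero at $u$. Also by simplicity, each nonzero vector of $M$ at a vertex of $S$ is sent to a nonzero vector at $w$ by some path, and the part $M|_T$ is generated from $u$. Hence $M_1=M|_T$, and the composition factors of $M$ are $M|_S$ and $M|_T$. Let $D$ be the local quiver of $Q$ given by these two factors and the other summands. It has just one arrow $b$ from the summands in $S$ to those in $T$, namely from $M|_S$ to $M|_T$. Bilinearity of $e$ gives $D/b=D'$.
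\end{proof}

\section{Reduced complete intersection quiver settings}

\subsection{Thin settings}\label{thinsec}

In this subsection all vertices are thin.

\begin{lemma}\label{digon}
Let $Q$ be good, and let $Q'$ be obtained by deleting a digon between $x$ and $y$. If $Q'$ has a path from $y$ to $x$, it has at most one primitive path from $x$ to $y$.
\end{lemma}
\begin{proof}
Take a counterexample with the fewest vertices. In $Q'$ there are a fork $\Theta$ from $x=z_0$ to $y=z_m$, with branch from $z_i$ to $z_j$, and a primitive path $q$ from $y$ to $x$. If no inner vertex of $q$ lies on $\Theta$, then $\Theta$, $q$ and the digon give $\sG_1$.

Otherwise let $v'$ and $v$ be the first and the last inner vertex of $q$ on $\Theta$. If $v\notin\{z_j,\dots,z_{m-1}\}$, go from $x$ to $v$ in $\Theta$ and return to $x$ along $q$. Contracting this cycle gives a smaller counterexample. So $v\in\{z_j,\dots,z_{m-1}\}$, and dually $v'\in\{z_1,\dots,z_i\}$.

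Now contract the digon to a vertex $\zeta$. Then $\Theta$ and the two ends of $q$ provide two paths from $\zeta$ to $v'$, a fork from $v'$ to $v$, and two paths from $v$ to $\zeta$. They meet only in these three vertices, and they give $\sG_2$.
\end{proof}

\begin{lemma}\label{thin}
Let $Q$ be good and strongly connected, without loops or bridges, and let $\zeta$ be a vertex. Either some digon avoids $\zeta$, or every other vertex is joined to $\zeta$ by two arrows in each direction and has no further arrows. In particular, $\cR_V$ applies if $Q$ has at least two vertices.
\end{lemma}
\begin{proof}
Deleting one arrow leaves $Q$ strongly connected, so the last claim follows from the first and Lemma \ref{digon}. For the first we use induction on $\#V$, and assume $\#V\ge2$. The hypotheses survive contracting a cycle and deleting loops.

Suppose that $Q$ has no digon. By induction, for any cycle $C$, each vertex off $C$ has two incoming and two outgoing arrows, all of which join it to $C$. Take a shortest cycle $C=(c_0,\dots,c_{n-1})$, so $n\ge3$. Every arrow between its vertices is parallel to one of its arrows. If $C$ contains all vertices, each of its arrows is doubled, as there are no bridges, and we obtain $\sG_2$.

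So let $y$ be a vertex off $C$. If $c_i\to y\to c_j$, minimality of $C$ gives $j-i\equiv1$ or $2$ modulo $n$. Hence the two incoming arrows of $y$ have the same source, or the two outgoing ones have the same target. By duality assume that both incoming arrows start in $u$. As $u$ and $y$ are adjacent, no cycle avoids both of them, so every cycle passes through $u$. Take an arrow $y\to w$. There are three paths from $u$ to $w$, two through $y$ and one along $C$. No inner vertex of these lies on a primitive path from $w$ to $u$, since that would give a cycle avoiding $u$. There are two such paths from $w$ to $u$, and Lemma \ref{fork} yields $\sG_1$.

Thus $Q$ has a digon. Assume that every digon contains $\zeta$, and contract one, between $\zeta$ and $x$. By induction each further vertex $y$ has two incoming and two outgoing arrows, all joining it to $\{\zeta,x\}$. If there were an arrow $x\to y$, both outgoing arrows of $y$ would end in $\zeta$, contrary to Lemma \ref{digon}. Dually there is no arrow $y\to x$. So $x$ too is adjacent only to $\zeta$. It has at least two arrows in each direction, and exactly two since $Q$ is good.
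\end{proof}

\subsection{Clusters of thick vertices}

Let $\ell(v)$ be the number of loops at $v$, and put
\begin{align*}
d^-(v)&=e(\alpha-\epsilon_v,\epsilon_v)=i(v)+(\ell(v)-1)(\alpha_v-1),\\
d^+(v)&=e(\epsilon_v,\alpha-\epsilon_v)=o(v)+(\ell(v)-1)(\alpha_v-1).
\end{align*}
Call $Q$ \emph{stiff} if it is strongly connected, has at least two vertices, and $d^\pm(v)\ge2$ for each thick $v$. The last condition says exactly that neither $\cR_I$ nor $\cR_{III}$ applies at a thick vertex. It implies
\begin{equation}\label{excess}
\In_\alpha(v),\ \Out_\alpha(v)\ge\alpha_v+1\qquad(v\text{ thick}).
\end{equation}
In particular, a stiff setting with a thick vertex is not an oriented cycle. \emph{In this subsection and the next, $Q$ is good and stiff.}

\begin{lemma}\label{nodouble}
If $2\le\alpha_u<\alpha_w$, there is at most one arrow from $w$ to $u$, and at most one from $u$ to $w$.
\end{lemma}
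\begin{proof}
By duality, suppose there are two arrows $w\to u$.

We first reduce to $\alpha_u=2$. Localizing at $\unit_V$ lowers all dimensions by one. It changes neither the arrows among the surviving vertices nor their numbers $d^\pm$. The result is again strongly connected. Indeed, let $T$ be the set of vertices that cannot be reached from the new vertex. Each $v\in T$ has $e(\unit_V,\epsilon_v)=0$, so it has a single incoming arrow in $Q$. The source of that arrow is thick by \eqref{excess}, and so lies in $T$. If $T$ were nonempty, $Q$ would therefore be an oriented cycle. The dual argument gives paths to the new vertex. So the localization is good and stiff, and we can repeat it until $\alpha_u=2$.

Now put $\beta_v=\lceil\alpha_v/2\rceil$. Since $\In_\beta(v)\ge\lceil\In_\alpha(v)/2\rceil\ge\beta_v$, and likewise for $\Out$, the vector $\beta$ is simple. Localize at $\beta$ and call the new vertex $\zeta$. All thick vertices survive, and $u$ becomes thin. There are $\In_\beta(u)-1\ge2\beta_w-1\ge3$ arrows $\zeta\to u$. If $\alpha_z$ is even, \eqref{excess} gives $\Out_\beta(z)>\beta_z$, so there is an arrow $z\to\zeta$. This applies to $u$. To obtain $\sG_1$ we need only a second path from $u$ to $\zeta$.

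If $\Out_\beta(u)\ge3$ there is a second arrow, so assume $\Out_\beta(u)=2$. Some arrow goes from $u$ to a thick vertex $z\ne u$, since otherwise $\Out_\beta(u)=d^+(u)+1\ge3$. If there is an arrow $z\to\zeta$, we are done. If not, then $\alpha_z=3$ and $\Out_\beta(z)=2$, and $u\to z$ is the only arrow leaving $u$. As $\Out_\alpha(z)\ge4$, every arrow leaving $z$ ends in a vertex $z'$ of even dimension. If some $z'\ne u$ occurs, take the path $u\to z\to z'\to\zeta$. Otherwise $V=\{u,z\}$ and $\In_\alpha(z)=2$, contradicting \eqref{excess}.
\end{proof}

\begin{lemma}\label{degree}
Every thick vertex $v$ has $d^+(v)=d^-(v)=2$. Hence one of the following holds:
\begin{itemize}
\item $\ell(v)=0$ and $i(v)=o(v)=\alpha_v+1$;
\item $\ell(v)=1$ and $i(v)=o(v)=2$;
\item $\ell(v)=2$, $\alpha_v=2$ and $i(v)=o(v)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We check that $\beta=\alpha-\epsilon_v$ is simple. The inequality $\Out_\beta(z)\ge\beta_z$ is clear if $z$ is thin or has a loop. Otherwise let $m$ be the number of arrows $z\to v$. For $m\le1$ use \eqref{excess}. For $m\ge2$, Lemma \ref{nodouble} gives $\alpha_z\le\alpha_v$, so $\Out_\beta(z)\ge2(\alpha_v-1)\ge\alpha_z$. The inequalities for $\In_\beta$ are dual.

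Localizing at $\beta$ gives two thin vertices, joined by $d^+(v)$ arrows one way and $d^-(v)$ the other. Both numbers are at least $2$, so both equal $2$.
\end{proof}

\begin{lemma}\label{symmetric}
Two distinct thick vertices are either not adjacent, or joined by exactly one arrow in each direction.
\end{lemma}
\begin{proof}
By Lemma \ref{degree}, $i(z),o(z)\le\alpha_z+1$ for every thick $z$. Two arrows $u\to v$ between distinct thick vertices would give $2\alpha_v\le\alpha_u+1$, so $\alpha_u>\alpha_v$, contradicting Lemma \ref{nodouble}.

Suppose there is an arrow $u\to v$ but none back, and let $\beta=\alpha-\epsilon_u-\epsilon_v$. The inequality $\Out_\beta(z)\ge\beta_z$ can fail only for a third thick vertex $z$ with arrows to both $u$ and $v$. In that case $\alpha_z\ge\alpha_u+\alpha_v-1>\alpha_v$, and $i(v)\ge\alpha_z+\alpha_u>\alpha_v+1$, which is impossible. The dual argument applies to $\In_\beta$, so $\beta$ is simple.

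Localize at $\beta$. We get three thin vertices $\zeta,u,v$ with two arrows $\zeta\to u$, two arrows $v\to\zeta$, and single arrows $u\to v$, $u\to\zeta$, $\zeta\to v$. Deleting $u\to\zeta$ and applying $\cR_I$ at $u$ gives $\sG_1$.
\end{proof}

A \emph{cluster} is a connected component $K$ of the full subquiver on the thick vertices. It is strongly connected, and its neighbours are thin. By Lemmas \ref{degree} and \ref{symmetric}, the number $k(K)$ of arrows entering $K$ equals the number leaving it. Put $g(K)=e(\unit_K,\unit_K)$, the number of arrows of $K$ minus its number of vertices.

\begin{lemma}\label{clusters}
If $k(K)=0$, then $Q=K$ is $\sC_6$, or $\sC_5$ with one or two legs. Otherwise $K$ is one of the following.
\begin{itemize}
\item $g=-1$, $k=n+1$: a vertex of dimension $n$ without loops.
\item $g=0$, $k=2$: a vertex with one loop; or a digon with dimensions $n,n$, each vertex having one external arrow in each direction; or a digon with dimensions $n,n-1$, where $n\ge3$ and all external arrows are at the larger vertex.
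\item $g=1$, $k=1$: a vertex of dimension $2$ with two loops; or a digon with dimensions $2,2$ and a loop at one vertex, the external arrows being at the other.
\end{itemize}
\end{lemma}
\begin{proof}
For a single vertex this is Lemma \ref{degree}. Otherwise let $v\in K$ have maximal dimension $n$. Suppose a neighbour also has dimension $n$. Then Lemma \ref{degree} leaves no room for further thick neighbours of either vertex, and allows a loop only for $n=2$. This gives the digons with equal dimensions, and $\sC_6$.

In the remaining case every thick neighbour $z$ of $v$ has $i(z)\ge n>\alpha_z$. So $z$ has no loop, has dimension $n-1\ge2$, and is adjacent only to $v$. If $v$ has a loop, there is one such $z$ and $n=3$. If $v$ has no loop, there is one such $z$, or there are two and $n=3$.
\end{proof}

\subsection{The neighbourhood of a cluster}

Fix a cluster $K$ with $k=k(K)>0$, and write $g=g(K)$ and $N=k+g$. Thus $N=2$ if $g\ge0$, and $N\ge2$ is the dimension of the vertex of $K$ if $g=-1$.

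Fix a neighbour $x$ of $K$, and let $Z$ be the strongly connected component of $Q-x$ containing $K$. Among the vertices outside $Z\cup\{x\}$, let $F$ consist of those from which $Z$ can be reached in $Q-x$, and $B$ of those which can be reached from $Z$ in $Q-x$. The sets $F$ and $B$ are disjoint. A quasi-primitive path from $x$ to a vertex of $F$ stays in $F\cup\{x\}$. In particular $F\cup\{x\}$ is spanned by a tree directed away from $x$. The dual statements hold for $B$.

Let $r$ be the number of arrows from $F\cup\{x\}$ to $K$, and $r'$ the number from $K$ to $B\cup\{x\}$. Then $r+r'\ge1$, and all other external arrows of $K$ lie in $Z$.

Unless $Z=K$ and $g=-1$, let $L$ be the localization at $\unit_Z$ and at $\unit_{K'}$ for all clusters $K'\subseteq Z$ with $g(K')\ge0$. Call the vertex of $\unit_Z$ in it $\zeta$. Every cluster $K'\subseteq Z$ gives a vertex $\lambda_{K'}$ of $L$ with vector $\unit_{K'}$; if $K'=\{v\}$ has no loop, this is the vertex $v$. The number of arrows $\zeta\to\lambda_{K'}$ is
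\begin{equation}\label{count}
e(\unit_Z,\unit_{K'})=g(K')+\#\{\text{arrows from }Z\setminus K'\text{ to }K'\}.
\end{equation}
The vertex $\lambda=\lambda_K$ has dimension $N-1$. An arrow of $Q$ entering $K$ from outside $Z$ gives an arrow to $\zeta$ and an arrow to $\lambda$, and dually. Contracting spanning trees of $F\cup\{x\}$ and $B\cup\{x\}$ to $x$, we get a descendant $\Delta$ with the following numbers of arrows:
\[
\begin{array}{cccccc}
x\to\zeta&x\to\lambda&\zeta\to x&\lambda\to x&\zeta\to\lambda&\lambda\to\zeta\\ \hline
r&r&r'&r'&N-r&N-r'
\end{array}
\]

\begin{lemma}\label{fan}
Suppose $r'\ge1$, and let $u\in F$ be the source of an arrow into $K$. Then there is only one quasi-primitive path from $x$ to $u$.
\end{lemma}
\begin{proof}
Two such paths lie in $F\cup\{x\}$ and give two arrows $x\to u$ by Lemma \ref{fork}. We produce three arrows $u\to x$, using one arrow from $u$ to $K$ and otherwise only $Z$ and $B$. Contract $B$ to $x$. If $Z=K$ and $g=-1$, then $\cR_I$ at the vertex of $K$ gives $k\ge3$ arrows.

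Otherwise work in $L$, with one arrow $u\to\zeta$ and one arrow $u\to\lambda$. If $r'\ge2$, delete the arrows between $\zeta$ and $\lambda$ and remove both vertices by $\cR_I$. This gives $2r'\ge4$ arrows. If $r'=1$, keep the $N-1$ arrows $\lambda\to\zeta$, and remove first $\lambda$ and then $\zeta$. This gives $N+1\ge3$ arrows.
\end{proof}

\begin{lemma}\label{back}
Suppose that $\cR_{IV}$ does not apply to $Q$, that $Z\ne K$, and that $r'=0$ or $r=N$. Then $L$ has two quasi-primitive paths from $\zeta$ to $x$ that avoid $F$ and $\lambda$.
\end{lemma}
\begin{proof}
Consider the quasi-primitive paths of $Q$ from $Z$ to $x$ with all inner vertices in $B$. If there are two, we are done. So let $P$ be the only one, and $y$ its starting vertex. Every quasi-primitive path from $Z$ to $x$ consists of a path inside $Z$ followed by $P$.

If $y$ were thin, $\cR_{IV}$ would apply to $P$. So $y$ lies in a cluster $K'\subsetneq Z$. If $g(K')=-1$ and only one arrow $z\to y$ starts in $Z$, then $z$ is thin, and $\cR_{IV}$ applies to this arrow followed by $P$. In all other cases \eqref{count} gives an arrow $\zeta\to\lambda_{K'}$.

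We have $K'\ne K$. Indeed, if $r'=0$ then $P$ cannot start in $K$, and if $r=N$ there is no arrow $\zeta\to\lambda$. Now $P$ gives one path from $\zeta$ to $x$ and one from $\lambda_{K'}$ to $x$. Preceding the latter by $\zeta\to\lambda_{K'}$ gives the second path.
\end{proof}

\begin{prop}\label{structure}
Suppose that $Q$ is prime and has a thick vertex, and that neither $\cR_{II}$ nor $\cR_{IV}$ applies. Then $Q$ is in the list.
\end{prop}
\begin{proof}
By Lemma \ref{clusters} we may take a cluster $K$ with $k>0$. As $\cR_{IV}$ does not apply, Lemma \ref{fan} and its dual show:
\begin{equation}\label{atx}
\text{if $r,r'\ge1$, all the $r+r'$ arrows have $x$ as an endpoint.}
\end{equation}

Suppose $Z=K$ for some neighbour $x$. Then $r=r'=k$, so $x$ is the only neighbour of $K$. By primeness $V=K\cup\{x\}$. The six clusters of Lemma \ref{clusters} give, in order, $\sC_1$, $\sC_2$, $\sC_3$, and $\sC_2$, $\sC_4$, $\sC_6$ with one leg.

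From now on $Z\ne K$ for every neighbour $x$. Then $r,r'\le k-1$. As $r+r'\ge1$, this excludes $g=1$, and it gives $r,r'\le N$. Fix $x$. By duality assume $r\ge r'$, so $r\ge1$.

\emph{Case 1: $r'=0$, or $r'<r=N$.} Lemmas \ref{back} and \ref{fork} give two arrows $\zeta\to x$ without using $F$ or $\lambda$. Contract $F$, keep one arrow $x\to\lambda$, and remove $\lambda$. This gives $r+N-r'\ge3$ arrows $x\to\zeta$, so $Q$ is bad.

\emph{Case 2: $r=r'=N$.} Then $\Delta$ has $N$ arrows each way between $x$ and $\zeta$, so $N=2$.

\emph{Case 3: $1\le r'\le r<N$.} Suppose $N\ge3$, so that $\lambda$ has dimension at least $2$. In $\Delta$ keep one arrow $\lambda\to x$, one arrow $\lambda\to\zeta$, and all arrows into $\lambda$. Removing $\lambda$ leaves $2r$ arrows $x\to\zeta$ and $r'+N-r$ arrows $\zeta\to x$. For $r=1$ these numbers are $2$ and $N$. For $r\ge2$ they are at least $4$ and at least $2$. Either way $Q$ is bad. So $N=2$ and $r=r'=1$.

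We conclude that $N=2$ and $r=r'\in\{1,2\}$. By \eqref{atx}, $\Delta$ is a subquiver of $L$. If $r=2$, it has two arrows each way between $x$ and $\zeta$. If $r=1$, the same holds after contracting the digon between $\zeta$ and $\lambda$. Any further path of $L$ between $x$ and $\zeta$ that avoids $\lambda$ would therefore produce $\sG_1$. This has two consequences.

First, $F$ and $B$ are empty, and no arrow joins $x$ to $Z\setminus K$. By primeness $V=Z\cup\{x\}$, so $x$ is adjacent only to $K$. As this holds for every neighbour, $Q$ consists of $K$ and its neighbours.

Second, all vertices of $K$ have dimension $2$. For $g=-1$ this is the equality $N=2$. Let $g=0$, and suppose $K$ has a vertex of dimension at least $3$. Then the vertices of $K$ that carry external arrows survive in $L$. One of them, $v$, receives an arrow from $x$. One of them, $v'$, sends an arrow to $Z\setminus K$, so $e(\epsilon_{v'},\unit_Z)\ge1$. Since $v=v'$ or there is an arrow $v\to v'$, we get a further path from $x$ to $\zeta$, a contradiction.

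Three clusters remain. If $K$ is a vertex without loops, the values of $r$ at its neighbours are $2,1$ or $1,1,1$. This gives $\sC_2$ with $n=2$ and a leg, or $\sC_4$ with three legs. If $K$ is a vertex with one loop, we get $\sC_4$ with two legs. If $K$ is a digon, it has two neighbours, each with one arrow in each direction, and we get $\sC_6$ with two legs, or $\sC_7$.
\end{proof}

For Theorem \ref{forbidden} we must also know that $\cR_{IV}$ can be carried out without losing goodness.

\begin{lemma}\label{goodIV}
If $\cR_{IV}$ applies to $Q$, then it applies to a path $p$ for which $Q/p$ is good.
\end{lemma}
\begin{proof}
Let $D(w,u)$ be the set of vertices that can be reached from $w$ without meeting $u$. Among the paths to which $\cR_{IV}$ applies choose $p$, from $w$ to $u$, with $\#D(w,u)$ minimal.

Suppose $p$ has a thin inner vertex $z$. Every path from $w$ to $u$ meets $z$. So a quasi-primitive path from $w$ to $z$ meets no later vertex of $p$, and can be continued along $p$. It is therefore unique, and $D(w,z)\subsetneq D(w,u)$, a contradiction. Nor can $p$ meet a cluster containing a cycle, as that cycle could be inserted into $p$. Hence $p$ is a bridge, in which case Lemma \ref{bridge} applies, or $p$ is $w\to y\to u$ for a cluster $K=\{y\}$ with $g=-1$.

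In the second case take another arrow $y\to w'$. We claim that $w'=w$. Suppose not. By the uniqueness of $p$, every path from $w'$ to $u$ meets $w$, and hence so does every path from $w'$ to $y$. With $x=w$ this says that $w'\in B$, and we have $r\ge1$. By the dual of Lemma \ref{fan} there is only one quasi-primitive path from $w'$ to $w$. But $D(w',w)\subseteq D(w,u)\setminus\{w\}$, contradicting the choice of $p$.

So $w$ and $y$ form a digon. Let $Q_1$ be the localization at $\epsilon_w+\epsilon_y$, with new vertex $\xi$. It has no arrow $\xi\to y$, because $Q$ has only one arrow $w\to y$. A primitive path of $Q_1$ from $\xi$ to $u$ lifts to a quasi-primitive path of $Q$ from $w$ to $u$. So the arrow $a:\xi\to u$ coming from $y\to u$ is a bridge. The vertices of $Q_1/a$ and of $Q/p$ carry the same vectors and dimensions, and their arrows are given by the same formula. Hence $Q/p=Q_1/a$, which is good by Lemma \ref{bridge}.
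\end{proof}

\subsection{The rings of the list}

Consider $\sC_2$ and $\sC_3$. Their arrows at the thin vertex are two vectors $v_1,v_2$ and two covectors $\phi_1,\phi_2$. For $\sC_2$, with loop $X$, put $\eta=0$ and
\[
c(t)=\det(t-X),\qquad P_{ij}(t)=\phi_i\,\adj(t-X)\,v_j .
\]
For $\sC_3$, let the digon consist of $X:V_1\to V_2$ and $Y:V_2\to V_1$, with $v_i\in V_i$ and $\phi_i\in V_i^*$. Put $\eta=1$, $c(t)=\det(t-YX)$, $J=\adj(t-YX)$, and
\[
P_{11}=\phi_1Jv_1,\quad P_{12}=\phi_1JYv_2,\quad P_{21}=\phi_2XJv_1,\quad P_{22}=\phi_2\,\adj(t-XY)\,v_2 .
\]
In both cases $c$ is monic of degree $n$ and the $P_{ij}$ have degree less than $n$. Let $\C[c,P]$ be the polynomial ring in their $5n$ coefficients. Let $h_0,\dots,h_{n-1}\in\C[c,P]$ be the coefficients of the remainder of $t^\eta P_{11}P_{22}-P_{12}P_{21}$ on division by $c$.

\begin{lemma}\label{equations}
The ring of invariants of $\sC_2$, resp.\ $\sC_3$, is $\C[c,P]/(h_0,\dots,h_{n-1})$, and the $h_i$ form a regular sequence.
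\end{lemma}
\begin{proof}
The coefficients generate the ring, by Theorem \ref{lbp} and the Cayley--Hamilton theorem. At a simple root $\tau$ of $c$, the matrix $\adj(\tau-X)$, resp.\ $J(\tau)$, has rank one. In the second case also $\tau\,\adj(\tau-XY)=XJ(\tau)Y$. It follows that $\tau^\eta P_{11}P_{22}=P_{12}P_{21}$ at $\tau$. So the $h_i$ vanish on a dense set of representations, and the quotient variety is a closed subvariety of the scheme $E=\{h_0=\dots=h_{n-1}=0\}$. It has dimension $1+e(\alpha,\alpha)=4n$.

Fix $c$. The pairs in $(\C[t]/c)^2$ with product zero form a set of dimension $n$. Indeed, by the Chinese remainder theorem we may take $c=t^n$, and then the condition is that the two orders of vanishing add up to at least $n$. Multiplication is a homogeneous map, so all its fibres have dimension at most $n$. Therefore the fibres of $E$ over the space of polynomials $c$ have dimension at most $3n$.

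Hence $E$ is a complete intersection of pure dimension $4n$, and each of its components dominates the space of $c$. If $c$ has distinct nonzero roots, the fibre is a product of $n$ irreducible quadrics. So $E$ is irreducible and generically reduced. Being Cohen--Macaulay it is reduced, and it equals the quotient variety.
\end{proof}

\begin{prop}\label{list}
Every setting in the list is a complete intersection. The codimension is $1$ for $\sC_1,\sC_4,\sC_5,\sC_6$, it is $n$ for $\sC_2,\sC_3$, and it is $2$ for $\sC_7$. Turning loops into legs does not change it.
\end{prop}
\begin{proof}
By the fundamental theorems for $\GL_m$ \cite{K}, multiplication identifies the quotient by $\GL_m$ of the space of pairs of matrices of sizes $(m+1)\times m$ and $m\times(m+1)$ with the hypersurface $\det=0$. This settles $\sC_1$.

It also shows that turning a loop $X$ into a leg replaces the domain $R(Q)$ by $R(Q)/(\det X)$. The element $\det X$ belongs to a minimal generating set, as one sees by setting all other arrows to zero. So the complete intersection property and the codimension are preserved.

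For $\sC_2$ and $\sC_3$ use Lemma \ref{equations}; the $h_i$ have no linear terms. The setting $\sC_5$ is a singular hypersurface by \cite{T}. So is $\sC_4$, whose ring has dimension $9$ and the ten generators $\Tr X_i$, $\det X_i$, $\Tr X_iX_j$ ($i<j$) and $\Tr X_1X_2X_3$ \cite{S}.

For $\sC_6$, divide first by the group at one vertex, using Lemma \ref{equations} with $n=2$ and $\eta=0$. Write $P=P_0+tP_1$ and $c=t^2+c_1t+c_0$. The second group conjugates $P_0$, $P_1$ and the second loop. It fixes $c$ and
\[
h_0=\det P_0-c_0\det P_1,\qquad h_1=\Tr P_0\,\Tr P_1-\Tr P_0P_1-c_1\det P_1 .
\]
Taking invariants is exact, so $R(\sC_6)=R(\sC_4)[c_0,c_1]/(h_0,h_1)$. The two equations eliminate two of the twelve generators, and the dimension is $9$. So the codimension is at most $1$. It is not $0$, since localizing at $\alpha-\epsilon_v$ gives two thin vertices with two arrows each way, whose quotient is singular.

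For $\sC_7$ use Lemma \ref{equations} with $n=2$ and $\eta=1$. The remaining one-dimensional torus acts on $P_{11}$ and $P_{22}$ with opposite weights. It fixes $c$, $P_{12}$, $P_{21}$, and hence the $h_i$. Let $z_{ij}$ be the product of the coefficient of $t^i$ in $P_{11}$ and the coefficient of $t^j$ in $P_{22}$. The ring is generated by the four $z_{ij}$ and the six fixed coefficients, with the relations $z_{00}z_{11}-z_{01}z_{10}$, $h_0$ and $h_1$. Its dimension is $7=10-3$, so it is a complete intersection. Only $h_1$ has a linear term, so the codimension is $2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{lemma}\label{final}
Let $Q$ be good and prime, and suppose that none of $\cR_I,\dots,\cR_{IV}$ applies. Then $Q$ is one of the settings of Theorem \ref{main}, or $Q$ has only thin vertices and $\cR_V$ applies.
\end{lemma}
\begin{proof}
If $Q$ has at least two vertices it is stiff, and we use Proposition \ref{structure} or Lemma \ref{thin}. It remains to consider one vertex $v$ of dimension $n\ge2$ with $\ell\ge2$ loops. Localizing at $(n-1)\epsilon_v$ gives two thin vertices with $(\ell-1)(n-1)$ arrows each way. This number is at most $2$, so $(n,\ell)$ is $(2,2)$, $(2,3)$ or $(3,2)$.
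\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each step and each splitting lowers, for every resulting piece, the triple consisting of $\sum\alpha_v$, the number of loops and the number of arrows, in lexicographic order. So the process ends. By Sections 2 and 3, $Q$ is a complete intersection if and only if all final pieces are. If they are, they are good by \eqref{cigood}, and Lemma \ref{final} identifies them. Conversely, the settings in (1) have polynomial rings of invariants \cite{B1}, and those in the list are complete intersections by Proposition \ref{list}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forbidden}]
One implication is \eqref{cigood}. For the other, let $Q$ be good and use induction on its size. If $Q$ can be split, or if $\cR_I$, $\cR_{II}$ or $\cR_V$ applies, the results are proper descendants. They are complete intersections by induction, and so is $Q$.

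Suppose $\cR_{III}$ applies at $v$. Localize at $\alpha_v$ copies of $\epsilon_v$. We get $\alpha_v$ mutually non-adjacent thin vertices. Delete their loops and remove them by $\cR_I$. This proper descendant is also the result of $\cR_{III}$ followed by $\cR_I$ at $v$, so induction applies again.

Otherwise $Q$ is prime, and is stiff or has one vertex. If $\cR_{IV}$ applies, Lemmas \ref{goodIV} and \ref{RIV} give a smaller good setting with the same ring. If it does not, Lemma \ref{final} and Theorem \ref{main} finish the proof.
\end{proof}

Since $\cR_I,\dots,\cR_{IV}$ preserve the codimension, we can also read off the hypersurfaces. The \emph{double} of a cycle is obtained by adding an opposite arrow to each of its arrows.

\begin{cor}\label{hyper}
Split and reduce $(Q,\alpha)$ by $\cR_I,\dots,\cR_{IV}$ for as long as possible. Then $\iss_\alpha Q$ is a singular hypersurface if and only if all pieces but one are as in Theorem \ref{main}(1), and the remaining piece is
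\begin{itemize}
\item one of $\sC_1,\sC_4,\sC_5,\sC_6$, possibly with legs, or
\item the double of a primitive cycle of length at least $2$ with thin vertices.
\end{itemize}
\end{cor}
\begin{proof}
By \eqref{cigood}, Lemma \ref{final} and Proposition \ref{list}, it suffices to study a piece $Q$ of codimension at most $1$ with at least two vertices, all thin. Here $R(Q)$ is the semigroup ring of the nonnegative integral circulations, and the primitive cycles are its minimal generators.

There are no bridges, so deleting any arrow leaves $Q$ strongly connected. Hence the arrows correspond bijectively to the facets of the cone of circulations, that is, to the monomial primes of height one. The prime of an arrow is generated by the primitive cycles through it. There are no loops, so each generator lies in at least two of these primes. In particular $R(Q)$ is not a polynomial ring.

So there is one relation. It equates a monomial in generators $x_1,\dots,x_k$ with a monomial in other generators $y_1,\dots,y_l$. There is no further generator, as it would lie in only one of the primes. The primes are thus the $(x_i,y_j)$. Therefore $\#A=kl$, each $x_i$ has length $l\ge2$, and each $y_j$ has length $k\ge2$. At least two arrows leave each vertex, so
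\[
k+l-1=\dim R(Q)=\#A-\#V+1\ge kl/2+1 .
\]
This means $(k-2)(l-2)\le0$, say $k=2$. Each $y_j$ is then a digon made of an arrow of $x_1$ and an arrow of $x_2$, and $Q$ is the double of $x_1$. Conversely, the double of a cycle of length $l$ has $l+2$ primitive cycles and a quotient of dimension $l+1$.
\end{proof}

\end{document}
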